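\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{remarks}{Remarks}

\title{Products of Normal Subgroups and the Poincar\'e Duality Radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Fitting's theorem for homological finiteness properties. In a group of finite homological dimension over a field, a product of normal subgroups of type $\FP$ is of type $\FP$, and a product of normal Poincar\'e duality subgroups is a Poincar\'e duality group. Nothing is assumed about the intersections, which are often infinitely generated. The first statement also holds for commensurated subgroups. It follows that every such group has, up to commensurability, a largest normal Poincar\'e duality subgroup. In $\Mod(\Sigma_{g,1})$ this radical is the point-pushing subgroup. We also show that in an arbitrary group, finitely many normal closed hyperbolic surface subgroups always generate a rational Poincar\'e duality group.
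\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field. A group $E$ is \emph{finite-dimensional over $k$} if its homological dimension $\hd_kE$ is finite. Fundamental groups of finite-dimensional aspherical complexes have this property. For $k=\Q$, so do all subgroups of mapping class groups and of $\Aut(F_n)$. The group $E$ is of \emph{type $\FP(k)$} if the trivial module $k$ has a finite resolution by finitely generated projective $kE$-modules. If in addition $\bigoplus_jH^j(E;kE)$ is one-dimensional, then $E$ is a \emph{Poincar\'e duality group over $k$}. A subgroup is \emph{commensurated} if it is commensurable with each of its conjugates. Throughout, a \emph{surface group} is $\pi_1(\Sigma_g)$ for a closed orientable surface of genus $g\geq2$.

A fibration of aspherical spaces whose fiber is a finite complex gives a normal subgroup of type $\FP$. If the fiber is a closed manifold, this subgroup satisfies Poincar\'e duality. Sometimes the subgroup is unique. Formanek \cite{Fo} characterized $F_n$ inside $\Aut(F_n)$, and Akin \cite{Ak} proved that for $g\geq3$ the point-pushing subgroup $P$ is the only normal genus $g$ surface subgroup of $\Mod(\Sigma_{g,1})$. Sometimes there are many such subgroups, as for the $3$-manifolds of Thurston \cite{Th} and the $4$-manifolds of Salter \cite{Sa}. Behind all these examples is one question: what can two such subgroups generate?

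\begin{thm}[Product theorem]\label{main}
Let $E$ be finite-dimensional over a field $k$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $E=T\Lambda_1\cdots\Lambda_m$, where $T$ is a finite set and each $\Lambda_i$ is a commensurated subgroup of type $\FP(k)$. Then $E$ is of type $\FP(k)$. In particular, this holds if $E$ is generated by finitely many normal subgroups of type $\FP(k)$.
\item If $E$ is generated by finitely many normal subgroups that are Poincar\'e duality groups over $k$, then $E$ is a Poincar\'e duality group over $k$.
\end{enumerate}
\end{thm}

\begin{remarks}[on Theorem \ref{main}]\
\begin{enumerate}[label=\arabic*.]
\item Let $E=GG'$ with $G$ and $G'$ normal. The classical results on extensions \cite{Bi} reach $E$ through $G'/(G\cap G')$, and so they need information about $G\cap G'$. This intersection is infinitely generated already for two different fibers of a $3$-manifold. The only evident property of $G'/(G\cap G')$ is that it is finitely generated.

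\item Fitting's theorem says that a product of two normal nilpotent subgroups is nilpotent. For finiteness properties of finite-dimensional groups, the situation is as follows.
\begin{center}
\begin{tabular}{ll}
Property of $G$ and $G'$ & Inherited by $GG'$?\\ \hline
finitely generated & yes, trivially\\
finitely presented & no (Example \ref{abels})\\
type $\FP$ over a field & yes\\
Poincar\'e duality over a field & yes\\
type $\FP$ over $\Z$ & iff $H_*(GG';\Z)$ is finitely generated
\end{tabular}
\end{center}
The last line is Proposition \ref{integral}. We do not know whether its condition can fail.

\item The work of Johnson \cite{Jo}, Salter \cite{Sa} and Chen \cite{Ch} on multiple fiberings of $4$-manifolds can use the fact that a finitely generated normal subgroup of the base group is trivial or of finite index. No such fact is available for a general base. Theorem \ref{main} is a substitute for it.

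\item Part (a) is an abstract local-to-global principle, in the spirit of Tiemeyer's theorem for $S$-arithmetic groups \cite{Ti}; see Example \ref{hasse}. Commensurated subgroups with finiteness properties are studied in \cite{Ma,BS}. The complementary problem for fiber products is treated in \cite{CS}.
\end{enumerate}
\end{remarks}

The theorem says that the fiber of one fibration projects to a fiber-like subgroup of the base of any other.

\begin{cor}[Images of fibers]\label{image}
Let $1\to G\to\Gamma\to B\to1$ be exact, with $\Gamma$ finite-dimensional over $k$ and $G$ of type $\FP(k)$.
\begin{enumerate}[label=(\alph*)]
\item Every commensurated subgroup of $\Gamma$ of type $\FP(k)$ has image of type $\FP_\infty(k)$ in $B$.
\item Suppose that $G$ is a Poincar\'e duality group and $B$ is finite-dimensional, both over $k$. Then every normal Poincar\'e duality subgroup of $\Gamma$ maps onto a Poincar\'e duality subgroup of $B$.
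\end{enumerate}
\end{cor}

For example, let $F\to X\to Y$ and $F'\to X\to Y'$ be two fiber bundles of closed connected aspherical manifolds, of any dimensions. Then the image of $\pi_1(F')$ in $\pi_1(Y)$ satisfies Poincar\'e duality over every field.

As with Fitting's theorem, closure under products yields a radical. Say that $G$ is \emph{virtually contained} in $G'$ if $G\cap G'$ has finite index in $G$.

\begin{thm}[The radical]\label{radical}
Let $\Gamma$ be finite-dimensional over $k$.
\begin{enumerate}[label=(\alph*)]
\item The commensurability classes of normal subgroups of type $\FP(k)$ form a lattice under virtual containment. The join is the product, and every chain has at most $1+\hd_k\Gamma$ elements.
\item There is a normal Poincar\'e duality subgroup $R\trianglelefteq\Gamma$ that virtually contains every Poincar\'e duality subgroup whose normalizer has finite index. The quotient $\Gamma/R$ has no infinite normal Poincar\'e duality subgroup.
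\end{enumerate}
\end{thm}

We call the commensurability class of $R$ the \emph{Poincar\'e duality radical} of $\Gamma$ over $k$. By (b), it is preserved by all isomorphisms between finite-index subgroups.

For surface groups, no hypothesis on the ambient group is needed.

\begin{thm}[Normal surface subgroups]\label{surface}
Let $\Gamma$ be any group.
\begin{enumerate}[label=(\alph*)]
\item Any finitely many normal surface subgroups of $\Gamma$ generate a Poincar\'e duality group over $\Q$.
\item If $G$ and $G'$ are normal surface subgroups, then $GG'/G$ is a Poincar\'e duality group over $\Q$.
\item If $G$ is a normal surface subgroup and $\Gamma/G$ has no infinite normal Poincar\'e duality subgroup over $\Q$, then every normal surface subgroup of $\Gamma$ is commensurable with $G$.
\end{enumerate}
\end{thm}

\begin{cor}[Characterization of $P$]\label{push}
Let $g\geq2$, and let $\Gamma$ have finite index in $\Mod(\Sigma_{g,1})$. Every infinite normal Poincar\'e duality subgroup of $\Gamma$ over $\Q$ is commensurable with $P$. Thus $P$ is the Poincar\'e duality radical of $\Mod(\Sigma_{g,1})$.
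\end{cor}

\begin{remarks}[on Theorem \ref{surface} and Corollary \ref{push}]\
\begin{enumerate}[label=\arabic*.]
\item In the examples of Thurston and Salter, $GG'/G$ is a Poincar\'e duality group of dimension $1$ or $2$. All higher dimensions also occur (Example \ref{occur}).
\item Corollary \ref{push} is included to illustrate the general theory. It recovers Akin's theorem, and exhibits $P$ as one instance of a construction available in every finite-dimensional group.
\end{enumerate}
\end{remarks}

\subsection*{Structure of the Proof}
By Brown's criterion \cite{Br}, the failure of type $\FP_\infty$ is measured by homology classes in the Rips complexes of $E$ that persist to arbitrarily large scales. We study the action of $E$ on these classes.
\begin{itemize}
\item \textbf{Section 1:} After a uniform change of scale, a commensurated subgroup of type $\FP_\infty$ acts on them with finite orbits. Hence so does $E$.
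\item \textbf{Section 2:} In a finite-dimensional group this is impossible. Persistent classes of degree $J$ with finite orbits would produce homology of $E$ in degree $\hd_kE+J$.
\item \textbf{Section 3:} A similar argument for $H^*(E;kE)$ gives Poincar\'e duality.
\end{itemize}
Sections 4--6 derive the remaining statements.

We use the following standard facts from \cite{Bi}. Homological dimension does not increase on passing to subgroups, and is subadditive in extensions. A finite-dimensional group of type $\FP_\infty(k)$ is of type $\FP(k)$, and then $\cd_k=\hd_k$. If $G\trianglelefteq H$ is of type $\FP_\infty(k)$, then $H$ is of type $\FP_\infty(k)$ if and only if $H/G$ is. Type $\FP_\infty(k)$ and the graded vector space $H^*(H;kH)$ are commensurability invariants.

\section{Action on Rips complexes: finite orbits}

In this section the coefficient ring $k$ may be a field or $\Z$. Let $E$ be a finitely generated group with a left-invariant word metric. For $\Omega\subset E$ and an integer $r\geq1$, let $C_j(\Omega,r)$ be the free $k$-module on the tuples $(x_0,\dots,x_j)\in\Omega^{j+1}$ of diameter at most $r$, with the usual boundary map. Write $\widetilde H_j(\Omega,r)$ for the reduced homology of this complex, and put
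\[C^r:=C_*(E,r).\]
Each $C^r_j$ is a finitely generated free $kE$-module, and $H_0(C^r)=k$. The union of the complexes $C^r$ is the standard free resolution of $k$.

A direct system $(V_r)$ is \emph{essentially trivial} if each $V_r$ maps to zero in some $V_s$. Such systems are closed under subobjects, quotients and extensions. We use Brown's criterion in the following form.

\begin{thm}[{Brown \cite[Thm.~2.2]{Br}}]\label{brown}
Let $H\leq E$ preserve a nonempty set $\Omega\subset E$ under left multiplication, with finitely many orbits. Then $H$ is of type $\FP_l(k)$ if and only if the system $(\widetilde H_i(\Omega,r))_r$ is essentially trivial for every $i<l$.
\end{thm}

For $j\geq1$ and $s\geq r$, define the $kE$-module
\[W_j(r,s):=\operatorname{im}\big(H_j(C^r)\to H_j(C^s)\big).\]
If $t\geq s$, then $W_j(r,t)$ is a quotient of $W_j(r,s)$.

\begin{prop}\label{carrier}
Let $\Lambda\leq E$ be a commensurated subgroup of type $\FP_l(k)$, and let $1\leq j<l$. For every $r$ there is an $s\geq r$ such that $\Lambda$ has finite orbits on $W_j(r,s)$. If $\Lambda$ is normal, then $s$ can be chosen so that $\Lambda$ acts trivially.
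\end{prop}

\begin{proof}
For a tuple $\sigma=(x_0,\dots,x_i)$ put
\[\Omega_\sigma:=x_0\Lambda\cup\dots\cup x_i\Lambda,\qquad \Lambda_\sigma:=x_0\Lambda x_0^{-1}\cap\dots\cap x_i\Lambda x_i^{-1}.\]
The group $\Lambda_\sigma$ is commensurable with $\Lambda$, so it is of type $\FP_l(k)$. It preserves $\Omega_\sigma$ with finitely many orbits. Thus Theorem \ref{brown} applies to $\Omega_\sigma$.

We have $\Omega_{x\sigma}=x\Omega_\sigma$ for $x\in E$, and in each dimension there are finitely many $E$-orbits of tuples of diameter at most $r$. We can therefore choose
\[r=s_{-1}\leq s_0\leq\dots\leq s_j=:s\]
so that, for $0\leq i\leq j$ and every $i$-dimensional tuple $\sigma$ of diameter at most $r$,
\begin{equation}\label{fill}
\widetilde H_i(\Omega_\sigma,s_{i-1})\longrightarrow\widetilde H_i(\Omega_\sigma,s_i)\quad\text{is zero.}
\end{equation}

Let $z\in C^r_j$ be a cycle. Let $S$ be the finite set of tuples occurring in $z$, together with all their faces. The group
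\[\Lambda_z:=\Lambda\cap\bigcap_{\sigma\in S}\Lambda_\sigma\]
has finite index in $\Lambda$, and equals $\Lambda$ if $\Lambda$ is normal. Fix $\lambda\in\Lambda_z$. For $\sigma\in S$ of dimension $i$, we construct by induction on $i$ a chain $h(\sigma)\in C_{i+1}(\Omega_\sigma,s_i)$ with
\begin{equation}\label{homotopy}
\partial h(\sigma)=\lambda\sigma-\sigma-h(\partial\sigma).
\end{equation}
Here $h$ is extended linearly, and the last term is omitted for $i=0$.

The right side of \eqref{homotopy} lies in $C_i(\Omega_\sigma,s_{i-1})$, because $\lambda$ is an isometry preserving $\Omega_\sigma$, and $\Omega_\tau\subset\Omega_\sigma$ for each face $\tau$. It is a reduced cycle by \eqref{homotopy} for the faces. So \eqref{fill} provides $h(\sigma)$.

Since $\partial z=0$, we obtain $\lambda z-z=\partial h(z)$ in $C^s$. Hence $\Lambda_z$ fixes the class of $z$ in $W_j(r,s)$.
\end{proof}

The scale $s$ is independent of both $z$ and $\lambda$. This uniformity lets us combine several subgroups.

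\begin{cor}\label{orbits}
Let $E=T\Lambda_1\cdots\Lambda_m$, with $T$ finite and each $\Lambda_i$ commensurated and of type $\FP_\infty(k)$. Then $E$ is finitely generated. For all $j,r\geq1$ there is an $s\geq r$ such that $E$ has finite orbits on $W_j(r,s)$.
\end{cor}

\begin{proof}
Each $\Lambda_i$ is finitely generated, and hence so is $E$. Choose $s$ as in Proposition \ref{carrier} for all the $\Lambda_i$ at once. For $w\in W_j(r,s)$, the sets $\Lambda_mw$, $\Lambda_{m-1}\Lambda_mw$, \dots\ are finite subsets of $W_j(r,s)$. So $Ew$ is finite.
\end{proof}

\section{The top obstruction: $E$ is of type $\FP$}

Now let $k$ be a field. Tensor products are over $k$, with the diagonal action. A $kE$-module is \emph{locally finite} if it is a union of finite-dimensional submodules. Modules with finite orbits are locally finite. So Theorem \ref{main}(a) follows from Corollary \ref{orbits} and the next result.

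\begin{thm}[Finiteness criterion]\label{criterion}
Let $E$ be finitely generated with $n:=\hd_kE<\infty$. Suppose that for all $j,r\geq1$ some $W_j(r,s)$ is locally finite. Then $E$ is of type $\FP(k)$.
\end{thm}

\subsection{Two lemmas}
For a $kE$-module $A$, let $C^r(A):=(C^r\otimes A)_E$ be the complex of coinvariants. The direct limit of the groups $H_j(C^r(A))$ is $H_j(E;A)$.

\begin{lem}\label{high}
For every $A$ and every $j>n$, the system $H_j(C^r(A))$ is essentially trivial.
\end{lem}

\begin{proof}
Suppose not. Then for some $r$ and each $t\geq r$, there is a cycle $z_t\in C^r_j(A)$ that does not bound in $C^t(A)$. Let $A'=\prod_{t\geq r}A$. Since $C^r$ is finitely generated and free in each degree, $C^r(A')=\prod_tC^r(A)$. So $(z_t)_t$ is a cycle in $C^r(A')$.

As $H_j(E;A')=0$, this cycle bounds in $C^u(A')$ for some $u\geq r$. Projecting to the coordinate $u$ shows that $z_u$ bounds in $C^u(A)$, a contradiction.
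\end{proof}

Let $k^E$ be the module of all functions $E\to k$, with $(yf)(x)=f(y^{-1}x)$.

\begin{lem}\label{untwist}
Let $W$ be locally finite, and let $W_0$ be the same vector space with the trivial action. There is an isomorphism of $kE$-modules $W\otimes k^E\cong W_0\otimes k^E$, natural in $W$.
\end{lem}

\begin{proof}
Identify $W\otimes k^E$ with the functions $f:E\to W$ whose values span a finite-dimensional space. The action is $(yf)(x)=y\,f(y^{-1}x)$. Define $(\theta f)(x):=x^{-1}f(x)$. The values of $f$ lie in a finite-dimensional submodule, so $\theta$ is a bijection of this space of functions. Finally,
\[\theta(yf)(x)=x^{-1}y\,f(y^{-1}x)=(\theta f)(y^{-1}x).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
It suffices to show that $E$ is of type $\FP_\infty(k)$. Suppose it is not. By Theorem \ref{brown}, the system $H_j(C^r)$ fails to be essentially trivial for some $j\geq1$. Since $C^r(kE)\cong C^r$, Lemma \ref{high} shows that any such $j$ is at most $n$. Let $J\geq1$ be the largest one.

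\medskip
\noindent\textbf{Step 1.} \emph{For every module $A$, the system $H_n(E;H_J(C^r)\otimes A)$ is essentially trivial.}

The modules $C^r_j\otimes A$ are free. So there is a spectral sequence, natural in $r$,
\begin{equation}\label{ss}
\mathcal E^2_{p,q}=H_p\big(E;H_q(C^r)\otimes A\big)\ \Longrightarrow\ H_{p+q}(C^r(A)).
\end{equation}
Its terms vanish for $p>n$, so no nonzero differential enters the position $(n,J)$. The finitely many differentials that leave this position land in rows $q>J$. These rows are essentially trivial by the choice of $J$. Hence $\mathcal E^2_{n,J}/\mathcal E^\infty_{n,J}$ is essentially trivial.

The system $\mathcal E^\infty_{n,J}$ is a subquotient of $H_{n+J}(C^r(A))$. Since $n+J>n$, it is essentially trivial by Lemma \ref{high}. This proves Step 1.

\medskip
\noindent\textbf{Step 2.} \emph{There is a module $A$ for which Step 1 fails.}

Choose $M$ with $H_n(E;M)\neq0$, and put $A:=k^E\otimes M$. The functor $H_n(E;-)$ preserves injections, because $H_{n+1}(E;-)=0$. The constant functions embed $M$ in $A$, so $H_n(E;A)\neq0$.

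By the choice of $J$, there is an $r$ with $W_J(r,s)\neq0$ for all $s\geq r$. Choose $s$ so that $W:=W_J(r,s)$ is locally finite. By Step 1, there is a $t\geq s$ for which the bottom map in the following commutative square is zero. Here $W':=W_J(r,t)$, a nonzero quotient of $W$.
\[
\begin{array}{ccc}
H_n(E;W\otimes A)&\stackrel{\varphi}{\longrightarrow}&H_n(E;W'\otimes A)\\
\downarrow&&\downarrow\\
H_n(E;H_J(C^s)\otimes A)&\stackrel{0}{\longrightarrow}&H_n(E;H_J(C^t)\otimes A)
\end{array}
\]
The vertical maps are injective, so $\varphi=0$. On the other hand, Lemma \ref{untwist} identifies $\varphi$ with the map
\[W_0\otimes H_n(E;A)\longrightarrow W'_0\otimes H_n(E;A)\]
induced by $W\to W'$. This is a surjection onto a nonzero vector space. The contradiction proves Theorem \ref{criterion}, and with it Theorem \ref{main}(a). \qed

\subsection{Integer coefficients}
Over $\Z$, and with no bound on the dimension, Section 1 shows that ordinary homology is the only obstruction.

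\begin{prop}\label{integral}
Let $E$ be generated by finitely many normal subgroups of type $\FP_l(\Z)$, where $l\geq1$. Then $E$ is of type $\FP_l(\Z)$ if and only if $H_j(E;\Z)$ is finitely generated for all $j\leq l$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Assume it holds. We show by induction on $j$, for $1\leq j<l$, that $H_j(C^r)$ is essentially trivial. Take $k=A=\Z$ in \eqref{ss}. The rows $0<q<j$ are essentially trivial by induction. So, modulo essentially trivial systems, there is an exact sequence
\[H_{j+1}(C^r(\Z))\to H_{j+1}(E)\to H_j(C^r)_E\to H_j(C^r(\Z))\to H_j(E).\]
The first map is onto for large $r$, because its target is finitely generated. The kernel of the last map is finitely generated for each $r$ and has zero direct limit, so it is essentially trivial. Hence $H_j(C^r)_E$ is essentially trivial.

This means that for each $r$ there is an $s$ with $W_j(r,s)\subset I\cdot H_j(C^s)$, where $I$ is the augmentation ideal. By Proposition \ref{carrier}, the group $E$ acts trivially on some $W_j(s,t)$. Then $W_j(r,t)=0$. Theorem \ref{brown} completes the proof.
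\end{proof}

\section{Action on $H^*(E;kE)$: Poincar\'e duality}

The right action of $E$ on $kE$ makes $H^*(E;kE)$ a right module. The K\"unneth formula in the next lemma is well known. We include the proof in order to keep track of this action.

\begin{lem}\label{kunneth}
Let $1\to G\to H\to B\to1$ be exact, with $G$ of type $\FP(k)$ and $B$ of type $\FP_\infty(k)$. Then
\[H^j(H;kH)\cong\bigoplus_{p+q=j}H^p(B;kB)\otimes H^q(G;kG).\]
If $G$ is a Poincar\'e duality group over $k$, then each element of $G$ acts on $\bigoplus_jH^j(H;kH)$ by a scalar.
\end{lem}

\begin{proof}
Let $F_*$ be a free resolution of $k$ over $kH$, and put $K:=\Hom_G(F_*,kH)$. Then $H^*(H;kH)$ is the hypercohomology of $B$ with coefficients in $K$. Since $G$ is of type $\FP(k)$,
\[H^q(K)=H^q(G;kH)\cong H^q(G;kG)\otimes_{kG}kH.\]
This is a direct sum of copies of $H^q(G;kG)$, indexed by the cosets of $G$ and permuted simply transitively by $B$. So it is a free $kB$-module. A complex with free cohomology is quasi-isomorphic to the sum of its cohomology modules. The formula follows, since $H^*(B;-)$ commutes with direct sums.

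Now let $G$ be a Poincar\'e duality group of dimension $d$. It acts on the line $H^d(G;kG)$ by a character $w$, which is invariant under all automorphisms of $G$. For $y\in G$, $x\in H$ and $v\in H^d(G;kG)$,
\[(v\otimes x)y=v\,(xyx^{-1})\otimes x=w(y)\,v\otimes x.\]
The complex $K$ has cohomology only in degree $d$. So $H^j(H;kH)\cong H^{j-d}(B;H^d(K))$ as right modules, and $y$ acts by $w(y)$.
\end{proof}

The following is a variant of a theorem of Farrell \cite{Fa}.

\begin{lem}\label{scalar}
Let $E$ be of type $\FP(k)$. If each element of $E$ acts on $\bigoplus_jH^j(E;kE)$ by a scalar, then $E$ is a Poincar\'e duality group over $k$.
\end{lem}

\begin{proof}
Put $n:=\cd_kE=\hd_kE$ and $D^j:=H^j(E;kE)$. We have $D^n\neq0$, so the scalars define a character of $E$. Let $L$ be the corresponding one-dimensional module. Dualizing a finite projective resolution gives, for every module $A$, a spectral sequence
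\[\Tor^{kE}_p(D^j,A)\cong D^j_0\otimes H_p(E;L\otimes A)\ \Longrightarrow\ H^{j-p}(E;A),\]
where $D^j_0$ is the underlying vector space of $D^j$.

Let $i$ be minimal with $D^i\neq0$, and choose $A$ with $H_n(E;L\otimes A)\neq0$. The term $(p,j)=(n,i)$ is nonzero. It is a corner of the spectral sequence, so it survives, and $H^{i-n}(E;A)\neq0$. Thus $i=n$, and $D^n$ is the only nonzero $D^j$.

Taking $A=k$ now gives $k=H^0(E;k)\cong D^n_0\otimes H_n(E;L)$. Therefore $\dim D^n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Write $E=G_1\cdots G_m$, where the $G_i$ are normal Poincar\'e duality subgroups. By part (a), $E$ is of type $\FP(k)$. Hence each $E/G_i$ is of type $\FP_\infty(k)$. By Lemma \ref{kunneth}, each $G_i$ acts on $H^*(E;kE)$ by scalars. So $E$ does too, and Lemma \ref{scalar} applies.
\end{proof}

\section{Images and the radical}

\begin{proof}[Proof of Corollary \ref{image}]
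Let $\Lambda\leq\Gamma$ be commensurated and of type $\FP(k)$. Both $G$ and $\Lambda$ are commensurated in the group $G\Lambda$. So $G\Lambda$ is of type $\FP(k)$, and $G\Lambda/G$ is of type $\FP_\infty(k)$. This proves (a).

In the situation of (b), the group $\overline\Lambda:=G\Lambda/G$ is finite-dimensional, hence of type $\FP(k)$. The group $G\Lambda$ satisfies Poincar\'e duality by Theorem \ref{main}(b). Lemma \ref{kunneth} then shows that $H^*(\overline\Lambda;k\overline\Lambda)$ is one-dimensional.
\end{proof}

\begin{lem}\label{strict}
Let $G\trianglelefteq H$ both be of type $\FP(k)$. If $H/G$ is infinite, then $\cd_kG<\cd_kH$.
\end{lem}

\begin{proof}
For a group of type $\FP(k)$, the cohomological dimension is the top degree in which cohomology with group ring coefficients is nonzero. Put $B:=H/G$. By Lemma \ref{kunneth}, $\cd_kH=\cd_kG+p$, where $p$ is maximal with $H^p(B;kB)\neq0$. Since $B$ is infinite, $H^0(B;kB)=0$, and so $p\geq1$.
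\end{proof}

\begin{proof}[Proof of Theorem \ref{radical}]
(a) Let $G$ and $G'$ be normal subgroups of type $\FP(k)$. So is $GG'$, by Theorem \ref{main}. If a normal subgroup $N$ virtually contains both, then $G$ and $G'$ map to finite normal subgroups of $\Gamma/N$. Hence $GG'$ has finite image too. So $GG'$ represents the least upper bound of $G$ and $G'$.

If $G$ is virtually contained in $G'$ but is not commensurable with it, then Lemma \ref{strict} gives $\cd_kG<\cd_kGG'=\cd_kG'$. This bounds the length of chains. Consequently every family of classes has a join. In particular, two classes have a meet, namely the join of their common lower bounds.

(b) The trivial group satisfies Poincar\'e duality in dimension $0$. So we can choose a normal Poincar\'e duality subgroup $R$ of maximal dimension. Let $G$ be another normal Poincar\'e duality subgroup. Then $RG$ is one as well, so $RG/R$ is finite by Lemma \ref{strict}. Thus $G$ is virtually contained in $R$.

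Suppose only that the normalizer of $G$ has finite index. Choose a finite-index normal subgroup $\Gamma_0\trianglelefteq\Gamma$ that normalizes $G$. Then $G\cap\Gamma_0$ has finitely many conjugates in $\Gamma$, each normal in $\Gamma_0$. Their product is a Poincar\'e duality group by Theorem \ref{main}(b), and it is normal in $\Gamma$. So $G$ is again virtually contained in $R$.

Finally, suppose that $\Gamma/R$ has an infinite normal Poincar\'e duality subgroup. Its preimage in $\Gamma$ is finite-dimensional and of type $\FP_\infty(k)$. By Lemmas \ref{kunneth} and \ref{strict}, this preimage is a normal Poincar\'e duality subgroup of larger dimension than $R$. That contradicts the choice of $R$.
\end{proof}

\section{Normal surface subgroups}

Here $k=\Q$. If $G$ is a surface group, then $\Aut(G)$ and $\Out(G)$ are extended mapping class groups by the Dehn--Nielsen--Baer theorem \cite{FM}. They are therefore finite-dimensional over $\Q$ \cite{Ha}.

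\begin{proof}[Proof of Theorem \ref{surface}]
(a) Let $E=G_1\cdots G_m$ be a product of normal surface subgroups, and let $Z$ be its center. Conjugation embeds $E/Z$ in $\prod_i\Aut(G_i)$. So $E/Z$ is finite-dimensional. Each $G_i$ is centerless, so it embeds in $E/Z$. By Theorem \ref{main}(a), $E/Z$ is of type $\FP(\Q)$.

Consider the exact sequence
\[H_2(E/Z;\Q)\longrightarrow Z\otimes\Q\longrightarrow H_1(E;\Q).\]
The outer terms are finite-dimensional, so $\hd_\Q Z=\dim(Z\otimes\Q)$ is finite. Hence $E$ itself is finite-dimensional, and Theorem \ref{main}(b) applies.

(b) Let $E=GG'$, and let $C$ be the centralizer of $G$ in $E$. By (a), $E$ is finite-dimensional, and so is $C$. The kernel of $E/G\to\Out(G)$ is $CG/G\cong C$. Thus $E/G$ is finite-dimensional, and Corollary \ref{image}(b) applies.

(c) Let $G'$ be a normal surface subgroup. By (b), its image in $\Gamma/G$ is finite. So $G\cap G'$ has finite index in $G'$. It is then a nontrivial finitely generated normal subgroup of the surface group $G$, and so it has finite index in $G$.
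\end{proof}

The next two examples show what products can look like. The last two show that Theorem \ref{main} fails under natural weakenings of its hypotheses.

\begin{exm}\label{occur}
Let $\phi:\pi_1(\Sigma_g)\to\Z^d$ be onto. In $\pi_1(\Sigma_g)\times\Z^d$, the first factor $G$ and the graph $G'$ of $\phi$ are normal surface subgroups, and $GG'/G\cong\Z^d$.

Next let $A$ be any group of type $\FP(k)$. Amalgamate two copies of $A\times A$ along their diagonals to obtain $E$. The first and second projections define two maps $E\to A$. Their kernels $G$ and $G'$ are both isomorphic to $A*A$, and $GG'/G\cong A$. So every group of type $\FP(k)$ occurs as an image in Corollary \ref{image}(a).
\end{exm}

\begin{exm}\label{hasse}
The affine group $\Z[1/6]\rtimes\langle2,3\rangle$ is the product of the Baumslag--Solitar groups $\Z[1/2]\rtimes\langle2\rangle$ and $\Z[1/3]\rtimes\langle3\rangle$. These subgroups are not normal. They are commensurated, being preimages of compact open subgroups of the affine groups over $\Q_3$ and $\Q_2$. So Theorem \ref{main}(a) applies.
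\end{exm}

\begin{exm}\label{abels}
Abels \cite{Ab} constructed a finitely presented group $A$ of upper triangular matrices over $\Z[1/p]$ with center $Z\cong\Z[1/p]$. The central product
\[E:=(A\times A)/\{(z,z^{-1}):z\in Z\}\]
is finite-dimensional over $\Q$, and is generated by two normal copies of $A$. The quotient $E/A\cong A/Z$ is not finitely presented, so neither is $E$.
\end{exm}

\begin{exm}
The wreath product $U=(\Z/2)\wr D_\infty$ has $\hd_\Q U=1$. It is not of type $\FP(\Q)$, since otherwise it would have $\cd_\Q U=1$ and be virtually free \cite{Du}. It is generated by three subgroups of order $2$, and finite subgroups are commensurated. So the product in Theorem \ref{main}(a) cannot be replaced by generation.

Also, $F_3\times U$ is the product of the normal subgroup $F_3$ and the graph of a surjection $F_3\to U$. Both factors are free of rank $3$, but the product is not of type $\FP(\Q)$. So it is not enough for only one factor to be commensurated.
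\end{exm}

\section{The point-pushing subgroup as a radical}

We use Harer's theorem \cite{Ha} that $\Mod(\Sigma_g)$ and $\Mod(\Sigma_{g-1,2})$ are virtual duality groups for $g\geq2$. Their dimensions are $4g-5$ and $4g-6$, and their dualizing modules are free abelian. The same dimensions therefore hold over $\Q$. Subgroups of full dimension were used in a similar way by Ivanov and Ji \cite{IJ}.

\begin{lem}\label{closed}
Let $g\geq2$, and let $B$ have finite index in $\Mod(\Sigma_g)$. Every normal Poincar\'e duality subgroup $N$ of $B$ over $\Q$ is finite.
\end{lem}

\begin{proof}
Put $d:=4g-5$ and $D:=H^d(B;\Q B)$, regarded as a left module. By Lemma \ref{kunneth}, $N$ acts on $D$ by scalars. Dualizing a finite projective resolution of length $d$ gives
\[H_d(B;A)\cong\Hom_B(D,A)\]
for every module $A$.

Let $\Delta\leq B$ be the stabilizer of a nonseparating simple closed curve $c$. A finite-index subgroup of $\Delta$ is an extension of a finite-index subgroup of $\Mod(\Sigma_{g-1,2})$ by an infinite cyclic group of twists about $c$. By Lemma \ref{kunneth}, $\hd_\Q\Delta=d$. Choose $M$ with $H_d(\Delta;M)\neq0$. Shapiro's lemma gives a nonzero map of $B$-modules
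\[D\longrightarrow\Q B\otimes_{\Q\Delta}M=\bigoplus_{x\Delta\in B/\Delta}x\otimes M.\]

A nonzero vector in the image is an eigenvector for $N$. Its support is a nonempty, finite, $N$-invariant subset of $B/\Delta$. Thus $N$ has a finite orbit of isotopy classes of curves, and so it contains no pseudo-Anosov element. But every infinite normal subgroup of $B$ contains one \cite[Ch.~7]{Iv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{push}]
The Birman exact sequence restricts to
\[1\to\Gamma\cap P\to\Gamma\to B\to1,\]
where $\Gamma\cap P$ is a surface group and $B$ has finite index in $\Mod(\Sigma_g)$. Let $N\trianglelefteq\Gamma$ be an infinite Poincar\'e duality subgroup. By Corollary \ref{image}(b), its image in $B$ is a normal Poincar\'e duality subgroup. By Lemma \ref{closed}, this image is finite.

So $N\cap P$ has finite index in $N$. It is therefore an infinite, finitely generated, normal subgroup of the surface group $\Gamma\cap P$, and it has finite index there.
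\end{proof}

To recover the theorem of \cite{Ak}, let $g\geq3$, and let $N\cong\pi_1(\Sigma_g)$ be normal in $\Mod(\Sigma_{g,1})$. The image of $N$ in $\Mod(\Sigma_g)$ is finite and normal, hence trivial. So $N$ has finite index in $P$, and comparing Euler characteristics gives $N=P$.

\end{document}
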